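\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}{Question}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{Planes of the form $b(X,Y)Z^n-a(X,Y)$\\ in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Das and Dutta proved that a plane $g=b(X,Y)Z^n-a(X,Y)$, $n\ge2$, over a discrete valuation ring is a variable when the residue characteristic $p$ does not divide $n$. They asked whether this hypothesis can be dropped in mixed characteristic. We determine all the exponents for which the assertion is true. In mixed characteristic it holds if and only if $n\notin\{p^2,p^3,\dots\}$, and in equal characteristic $p$ if and only if $p\nmid n$. For instance, $Z^4+Y+(Y^3-2X)^2$ is a plane over $\mathbb Z$ which is not a variable. For the exceptional exponents in mixed characteristic, we show that $g$ is a variable exactly when its reduction is one. The classification extends to Dedekind domains.
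\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring, and write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$. A polynomial $g\in R[X,Y,Z]$ is called a \emph{plane} if $R[X,Y,Z]/(g)=R^{[2]}$, and a \emph{variable} if $R[X,Y,Z]=R[g]^{[2]}$. The epimorphism problem in three variables is the following.

\begin{q}
Is every plane over $R$ a variable?
\end{q}

Over a field of characteristic zero this is, as far as we know, still open, although the analogue in four variables has recently been answered negatively \cite{OAI}. For planes $g=bZ^n-a$ with $a,b\in R[X,Y]$ and $b\ne0$, the answer is known to be affirmative in the following cases.
\begin{enumerate}
\item[(1)] $n=1$ and $R$ is a field (Sathaye \cite{Sat76}, Russell \cite{Rus}).
\item[(2)] $n=1$, $(R,t)$ is a discrete valuation ring (DVR) and $t\nmid b$ (Bhatwadekar--Dutta \cite{BDlin}).
\item[(3)] $n\ge2$ and $R$ is an algebraically closed field in which $n\neq0$ (Wright \cite{Wr}).
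\item[(4)] $n\ge2$, $n$ is invertible in $R$, and $R$ is a DVR, a Noetherian domain containing $\mathbb Q$, or a Noetherian seminormal domain containing a field (Das--Dutta \cite[Theorems 5.3 and 6.2]{DD}).
\end{enumerate}
In (3) and (4) one even has $R[X,Y,Z]=R[g,Z]^{[1]}$. Das \cite{Das} later replaced $R[X,Y]$ by more general algebras, still with $n$ invertible. Das and Dutta observed that the stronger conclusion can fail when $n$ is not invertible, and asked whether $g$ is nevertheless a variable \cite[Question 5.7]{DD}.

\begin{q}\label{q2}
Let $R$ be a DVR of characteristic zero with residue characteristic $p>0$. Is every plane of the form $bZ^{pm}-a$, where $b\ne0$ and $m\geq1$, a variable?
\end{q}

We show that the answer is affirmative exactly when $pm\notin\{p^2,p^3,\dots\}$. More generally, we find the full range of exponents $n\geq 2$ for every Dedekind domain that is not a field, and so for every DVR (Theorem \ref{thm:ded}).

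\medskip\noindent
{\bf Theorem A.} Let $R$ be a Dedekind domain which is not a field, and let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every plane $bZ^n-a$, with $a,b\in R[X,Y]$ and $b\neq0$, is a variable.
\item[(ii)] Either $R$ has characteristic $0$ and $n$ is not of the form $p^e$ with $e\ge2$ and $p$ a prime not invertible in $R$; or $R$ has characteristic $p>0$ and $p\nmid n$.
\end{enumerate}

The main work concerns the powers of the residue characteristic. For these we can also decide which individual planes are variables (Theorem \ref{thm:dvr} and Example \ref{ex:mixed}).

\medskip\noindent
{\bf Theorem B.} Let $R$ be a DVR of characteristic zero whose residue field $k$ has characteristic $p>0$. A plane $g=bZ^{p^e}-a$, with $b\ne0$ and $e\ge1$, is a variable if and only if its image in $k[X,Y,Z]$ is a variable. This is always the case when $e=1$. For every $e\ge2$ and every $m\ge2$ prime to $p$, the polynomial
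\[
Z^{p^e}+Y+(Y^m-pX)^{p^{e-1}}
\]
is a plane, already over $\mathbb Z$, but is not a variable over $R$.

\medskip
Thus Question 1 has a negative answer over $\mathbb Z$, whereas its analogue in two variables has an affirmative one \cite{Bh}. Modulo $p$, our example is a cylinder over a non-trivial line of Segre and Nagata \cite{Seg,Nag}. Asanuma \cite[Theorem 5.1]{As} used such lines to construct surfaces over a DVR which are stably isomorphic, but not isomorphic, to the affine plane. Our lifting differs from his in that the surface is the affine plane itself.

For all other exponents the stronger conclusion of Das and Dutta remains true. Here the base need not contain a field, and $g$ need not be a binomial in $Z$ (Theorem \ref{thm:semi} and Remark \ref{rem:sharp}).

\medskip\noindent
{\bf Theorem C.} Let $R$ be a Noetherian domain of characteristic zero which is seminormal or contains $\mathbb Q$, and let $n\ge2$. Then $R[X,Y,Z]=R[g,Z]^{[1]}$ holds for every plane $g\in R[X,Y,Z^n]$ if and only if $n$ is not a power of a prime that is non-invertible in $R$.

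\medskip
When $n=p^e$, the variable $Z$ need not belong to a system of variables containing $g$, so the argument of \cite{DD} is not available. Instead we join $R[X,Y]$ to a subring in which $a$ is a variable by a chain of polynomial rings, and we construct variables complementary to $g$ along this chain.

Section \ref{sec:pre} collects the results we quote. Section \ref{sec:lines} treats lines over a field. Theorem B is proved in Section \ref{sec:dvr}, and Theorems C and A in Section \ref{sec:gen}.

\section{Preliminaries}\label{sec:pre}

A polynomial $F\in R[S_1,S_2]$ is a \emph{line} if $R[S_1,S_2]/(F)=R^{[1]}$. An \emph{elementary operation over $R$} on a pair of elements of an $R$-algebra either multiplies one entry by a unit of $R$, or adds to one entry a polynomial over $R$ in the other. Interchanging the entries is a composite of such operations. The residue field at a prime ideal $P$ is written $k(P)$. A domain is \emph{seminormal} if it contains every element of its fraction field whose square and cube it contains.

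We begin with Wright's theorem in the form given in \cite[Theorem 4.5]{DD}.

\begin{thm}\label{wright}
Let $K$ be a field of characteristic zero, and let $bZ^n-a$ be a plane over $K$, where $a,b\in K[X,Y]$, $b\ne0$ and $n\ge2$. Then there is $U$ such that $K[X,Y]=K[U,a]$ and $b\in K[U]$.
\end{thm}

The next two results hold over any field $k$. The first is due to Jung and van der Kulk \cite{Jung,vdK}. The second is due to Rentschler, Miyanishi and Kojima; see \cite[Theorem 1.1]{Kur}.

\begin{thm}\label{jung}
Every pair of variables generating $k[S_1,S_2]$ arises from $(S_1,S_2)$ by elementary operations over $k$.
\end{thm}

\begin{thm}\label{rent}
The ring of invariants of a non-trivial $\mathbb G_a$-action on $k[S_1,S_2]$ is $k[V]$ for some variable $V$.
\end{thm}

We shall make repeated use of \cite[Theorem 4.1]{AEH}.

\begin{thm}\label{aeh}
Let $\Lambda\subseteq C\subseteq\Lambda^{[m]}$, where $\Lambda$ and $C$ are UFDs and $C$ has transcendence degree one over $\Lambda$. Then $C=\Lambda^{[1]}$.
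\end{thm}

Part (1) of the following is \cite[Lemma 4.1]{DD}. Part (2) is a special case of \cite[Theorem 7]{Du}.

\begin{thm}\label{lin}
{\rm(1)} Let $E$ be a field containing a primitive $\ell$-th root of unity, and let $\sigma$ be an $E$-automorphism of $E^{[2]}$ of order $\ell$. Then $E^{[2]}$ is generated by two eigenvectors of $\sigma$.

{\rm(2)} Let $E/k$ be a finite separable extension, and let $z\in k^{[2]}$ be a variable of $k^{[2]}\otimes_kE$. Then $z$ is a variable of $k^{[2]}$.
\end{thm}

Lastly we need the theorem on residual variables \cite[Theorems 3.1, 3.2 and Remark 3.4]{BDres} and the generalized epimorphism theorem \cite{Bh}.

\begin{thm}\label{res}
Let $R$ be a Noetherian domain which is seminormal or contains $\mathbb Q$.

{\rm(1)} Let $W_1,\dots,W_{m-1}\in C=R^{[m]}$. If their images are part of a system of variables of $C\otimes_Rk(P)$ for every prime ideal $P$, then $C=R[W_1,\dots,W_{m-1}]^{[1]}$.

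{\rm(2)} If $R$ has characteristic zero, then every line in $R^{[2]}$ is a variable.
\end{thm}

\section{Lines over a field}\label{sec:lines}

Let $k$ be a field. We call a pair $(\phi_1,\phi_2)$ in $k[w]$ \emph{rectifiable} if elementary operations over $k$ carry it to $(w,0)$. Suppose that $k[S_1,S_2]/(F)=k[w]$. By Theorem \ref{jung}, $F$ is a variable if and only if the images of $S_1$ and $S_2$ form a rectifiable pair. The first two lemmas are classical, and we include their short proofs.

\begin{lem}\label{div}
If $(\phi_1,\phi_2)$ is rectifiable and neither entry is constant, then one of $\deg\phi_1$, $\deg\phi_2$ divides the other.
\end{lem}

\begin{proof}
Write $(\phi_1,\phi_2)=\alpha_r\tau_r\cdots\alpha_1\tau_1(\psi)$ with $r$ minimal. Here $\psi$ is a non-constant pair of polynomials of degree at most one, the $\alpha_i$ are affine automorphisms, and $\tau_i(x,y)=(x+P_i(y),y)$. We may assume $r\ge1$. By minimality, $d_i=\deg P_i\ge2$, the second entry of $\psi$ is not constant, and the second entry of $\alpha_i(x,y)$ involves $x$ for $i<r$. By induction, the entries of $\tau_i\alpha_{i-1}\cdots\tau_1(\psi)$ have degrees $d_1\cdots d_i$ and $d_1\cdots d_{i-1}$. So each $\phi_j$ has degree $d_1\cdots d_r$ or $d_1\cdots d_{r-1}$.
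\end{proof}

\begin{lem}\label{segre}
Let $k$ have characteristic $p>0$, let $e\ge2$, and let $m\ge2$ be prime to $p$. Then $F=Z^{p^e}+Y+Y^{mp^{e-1}}$ is not a variable of $k[X,Y,Z]$.
\end{lem}

\begin{proof}
Otherwise $k[F]\subseteq k[Y,Z]\subseteq k[F]^{[2]}$, so $F$ is a variable of $k[Y,Z]$ by Theorem \ref{aeh}. The images of $Y$ and $Z$ in $k[Y,Z]/(F)=k[w]$ have degrees $\deg_ZF=p^e$ and $\deg_YF=mp^{e-1}$. This contradicts Lemma \ref{div}.
\end{proof}

For $e=1$ there are no such lines. The descent step in the next proof is also contained in \cite[Proposition 1.16]{Gan}.

\begin{lem}\label{degp}
If $k$ has characteristic $p>0$, then every line $F=Z^p-h(Y)$ in $k[Y,Z]$ is a variable.
\end{lem}

\begin{proof}
Let $L$ be an algebraic closure of $k$. The curve $F=0$ is smooth and $\partial F/\partial Z=0$, so $h'$ has no root in $L$. Hence $h=\gamma Y+h_1(Y)^p$ with $\gamma\in k^*$ and $h_1\in L[Y]$. Thus $F=(Z-h_1)^p-\gamma Y$ is a variable of $L[Y,Z]$.

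The images $\phi_1,\phi_2\in k[w]$ of $Y,Z$ therefore form a pair which is rectifiable over $L$. As long as neither entry is constant, Lemma \ref{div} lets us lower the degree of one entry by subtracting a $k$-multiple of a power of the other. Once one entry is constant, the other is linear. So the pair is rectifiable over $k$.
\end{proof}

The last lemma of this section will provide automorphisms that can be lifted to characteristic zero.

\begin{lem}\label{tame}
Let $k\subseteq\Lambda\subseteq\Lambda'$ be domains. Let $w$ be an indeterminate over $\Lambda'$, and put $w_0=w-\delta$ with $\delta\in\Lambda'$. Let $(\phi_1,\phi_2)$ be a rectifiable pair in $k[w_0]$, and let
\[
f_j=\phi_j+\delta_j,\qquad \delta_j\in\Lambda'\quad(j=1,2).
\]
If $f_1,f_2\in\Lambda[w]$, then elementary operations over $\Lambda$ carry $(f_1,f_2)$ to $(w,0)$.
\end{lem}

\begin{proof}
We use induction on $\deg\phi_1+\deg\phi_2$, giving all constants degree $0$. We may assume $\deg\phi_1\ge\deg\phi_2$. If $\phi_2$ is constant, then $\phi_1$ is linear. Hence $f_2\in\Lambda$ and $f_1\in k^*w+\Lambda$, and the assertion is clear.

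Suppose $d=\deg\phi_2\geq1$. Repeated use of Lemma \ref{div} gives $P\in k[T]$ such that $\psi=\phi_1-P(\phi_2)$ has degree less than $d$. Write $P(T-\delta_2)=\sum_jQ_jT^j$ with $Q_j\in\Lambda'$. Then
\[
f_1=\sum_{j\ge1}Q_jf_2^{\,j}+\psi+(\delta_1+Q_0).
\]
The leading coefficient of $f_2$ lies in $k^*$. Comparing the coefficients of $w^{jd}$, from the largest $j$ downwards, shows that $Q_j\in\Lambda$ for all $j\ge1$. So an elementary operation over $\Lambda$ replaces $f_1$ by $\psi+(\delta_1+Q_0)$. The pair $(\psi,\phi_2)$ is rectifiable, and the induction hypothesis applies.
\end{proof}

\section{Planes of the form $bZ^{p^e}-a$ over a DVR}\label{sec:dvr}

In this section $(R,t)$ is a DVR with fraction field $K$ and residue field $k$. For an $R$-algebra $C$ we put $\bar C=C/tC$, and a bar on an element denotes its residue class.

We first describe inclusions between polynomial rings which become equalities over $K$. The reduction procedure goes back to Sathaye \cite{Sat83}. Lemma \ref{centre} is essentially a reformulation of a divisibility theorem for degrees (\cite[Corollary 4.9]{As}, \cite[Theorem 2.7]{BDlin}), which is also used in \cite{GG}. We give a direct proof.

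\begin{lem}\label{generic}
Let $f\in R[S_1,S_2]$ be a variable of $K[S_1,S_2]$. Then $\bar f\in k[v]$ for some variable $v$ of $k[S_1,S_2]$.
\end{lem}

\begin{proof}
Let $K[S_1,S_2]=K[f,f']$. Consider the $\mathbb G_a$-action $f\mapsto f$, $f'\mapsto f'+\xi$, and write it as $S_i\mapsto S_i+\sum_{j\ge1}S_{ij}\xi^j$. Let $\nu$ be the Gauss valuation with $\nu(t)=1$, and put $\mu=\min_{i,j}\nu(S_{ij})/j$. Choose $N\geq1$ with $N\mu\in\mathbb Z$. The ring $R'=R[\pi]/(\pi^N-t)$ is a DVR with residue field $k$. After replacing $\xi$ by $\pi^{-N\mu}\xi$, the action is defined on $R'[S_1,S_2]$ and is non-trivial modulo $\pi$. Its reduction fixes $\bar f$, so Theorem \ref{rent} applies.
\end{proof}

\begin{lem}\label{centre}
Let $C\subsetneq A$ be $R$-algebras, both isomorphic to $R^{[2]}$, with $C[1/t]=A[1/t]$. Suppose that the image of $\bar C\to\bar A$ is not $k$. Then the kernel $I$ of this map is generated by a variable of $\bar C$.
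\end{lem}

\begin{proof}
Choose a variable $x$ of $A$ which is not in $C$, and let $m\ge1$ be minimal with $f=t^mx\in C$. Then $0\ne\bar f\in I$, and $f$ is a variable of $C[1/t]$. By Lemma \ref{generic}, $\bar f\in k[v]$ for a variable $v$ of $\bar C$. The image of $v$ in $\bar A$ is therefore algebraic over $k$, so it lies in $k$. After a translation we have $v\in I$. If $I\ne v\bar C$, then $\bar C/I$ is a finite $k$-subalgebra of $\bar A=k^{[2]}$. It is then equal to $k$, contrary to the hypothesis.
\end{proof}

\begin{lem}\label{chain}
Let $A_0\subseteq A$ be $R$-algebras, both isomorphic to $R^{[2]}$, with $A_0[1/t]=A[1/t]$. Suppose that the image of $\bar A_0\to\bar A$ is not $k$. Then there is a chain $A_0\subset A_1\subset\dots\subset A_r=A$ such that, for $0\le i<r$ and suitable $V_i,W_i$,
\[
A_i=R[V_i,W_i],\qquad tA\cap A_i=(t,V_i)A_i,\qquad A_{i+1}=R[V_i/t,W_i].
\]
\end{lem}

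\begin{proof}
Suppose $A_i\ne A$. By Lemma \ref{centre}, a variable of $\bar A_i$ generates the kernel of $\bar A_i\to\bar A$. Elementary operations over $k$ lift to $R$, so Theorem \ref{jung} provides $V_i$ and $W_i$. This defines $A_{i+1}\subseteq A$. The Jacobian determinant of $(V_i,W_i)$ with respect to a fixed pair of variables of $A$ is a non-zero element of $R$. Its valuation drops by one at each step, so the process terminates.
\end{proof}

We can now prove the positive part of Theorem B. The converse implication in that theorem is obvious, since a variable remains a variable modulo $t$.

\begin{thm}\label{thm:dvr}
Suppose that $K$ has characteristic zero and $k$ has characteristic $p>0$, and let $q=p^e$ with $e\ge1$. Let $g=bZ^q-a$ be a plane over $R$, where $a,b\in R[X,Y]$ and $b\ne0$. Assume either that $q=p$ or that $\bar g$ is a variable of $k[X,Y,Z]$. Then $R[X,Y,Z]=R[g]^{[2]}$.
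\end{thm}

\begin{proof}
Put $A=R[X,Y]$ and $B=A[Z]/(g)=R^{[2]}$.

\smallskip
\emph{Step 1: the chain.}
By Theorem \ref{wright}, $K[X,Y]=K[U,a]$ with $b\in K[U]$. Subtracting the constant term of $U$ and multiplying by a power of $t$, we may assume that $U\in A$ and that its image in $\bar A$ is not in $k$. That image is then transcendental over $k$. Hence $K[U]\cap A=R[U]$, and $b\in R[U]$. Put $A_0=R[U,a]$, so that
\begin{equation}\label{start}
A_0[Z]=R[g,Z,U].
\end{equation}
Let $A_0\subset\dots\subset A_r=A$ be the chain of Lemma \ref{chain}. If $r=0$ we are done, so assume $r\ge1$.

\smallskip
\emph{Step 2: the closed fibre.}
We have $\bar A=k[x,y]$, where $x$ and $y$ are the classes of $V_{r-1}/t$ and $W_{r-1}$. The image of $A_{r-1}$ in $\bar A$ is $k[y]$. Thus
\[
\bar g=\beta(y)Z^q-h(y)
\]
for some $\beta,h\in k[y]$. Put $E=k[y,Z]/(\bar g)$. Then $E[x]=\bar B=k^{[2]}$, so $E$ is a UFD of transcendence degree one over $k$. By Theorem \ref{aeh}, $E=k^{[1]}$.

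If $\beta=0$, then $E=(k[y]/(h))[Z]$, which forces $\deg h=1$. In this case $\bar A[Z]=k[\bar g,Z,x]$ and $K[X,Y,Z]=K[g,Z,U]$. Theorem \ref{res}(1) gives $A[Z]=R[g,Z]^{[1]}$, and we are done.

Suppose $\beta\ne0$. Since $\bar g$ is irreducible, $\beta$ and $h$ are coprime in $k[y]$, so $\beta$ is a unit of $E$. As $k[y]$ embeds in $E=k^{[1]}$, we get $\beta\in k^*$. Now $b\in R[U]$, and the image of $U$ in $\bar A$ is transcendental over $k$. So, after multiplying $g$ by a unit of $R$, we have
\[
b\equiv1\pmod{tA_0}.
\]
If $q=p$, Lemma \ref{degp} shows that the line $\bar g=Z^p-h(y)$ is a variable of $k[y,Z]$. Under either hypothesis we therefore have
\begin{equation}\label{hyp}
\bar A[Z]=\Lambda^{[2]},\qquad\text{where }\Lambda=k[\bar g].
\end{equation}

\smallskip
\emph{Step 3: the inductive statement.}
Put $D_i=A_i[Z]$ and $B_i=D_i/gD_i$, and let $z$ denote the class of $Z$ in $\bar B_i$. In $\bar D_i$ we have $\bar g=Z^q-\bar a$. So $\bar B_i$ is free over $\bar A_i$ with basis $1,z,\dots,z^{q-1}$.

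Let $c$ be an indeterminate, and define a homomorphism of $\bar A_i$-algebras
\[
\theta_i:\bar D_i\longrightarrow\bar B_i[c],\qquad Z\longmapsto z+c.
\]
Setting $c=0$ recovers the natural map $\bar D_i\to\bar B_i$. Since $q$ is a power of $p$, we have $\theta_i(\bar g)=c^q$. We identify $\Lambda$ with $k[c^q]\subset k[c]$. Then $\theta_i$ induces an isomorphism of $k[c]$-algebras
\begin{equation}\label{iso}
\bar D_i\otimes_\Lambda k[c]=\bar A_i[Z,c]/\big((Z-c)^q-\bar a\big)\ \xrightarrow{\ \sim\ }\ \bar B_i[c].
\end{equation}
We shall prove the following for $0\le i\le r$.

\begin{quote}
$(H_i)$ There are $S_1,S_2\in D_i$ such that $D_i=R[g,S_1,S_2]$ and $\theta_i(\bar S_j)\in s_j+k[c]$ for $j=1,2$, where $s_j$ is the image of $S_j$ in $\bar B_i$.
\end{quote}

By \eqref{start}, $(H_0)$ holds with the pair $(Z,U)$. The statement $(H_r)$ implies the theorem.

\smallskip
\emph{Step 4: the inductive step.}
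Assume $(H_i)$ with $i<r$, and write $V=V_i$.

(a) \emph{$\bar V$ is a variable of $\bar B_i=k[s_1,s_2]$.}
By $(H_i)$ we have $B_i=R^{[2]}$. Since $B_i[1/t]=B[1/t]$, it follows that $B_i\subseteq B$. In the bases $1,z,\dots,z^{q-1}$, the map $\bar B_i\to\bar B$ is a direct sum of $q$ copies of $\bar A_i\to\bar A$. Its kernel is therefore $\bar V\bar B_i\neq0$, and its image is not $k$. Lemma \ref{centre}, applied to $B_i\subsetneq B$, proves (a).

(b) \emph{The ring $N=\bar D_i/\bar V\bar D_i$ equals $\Lambda[w]$ for some $w$.}
Indeed, $N=k[\bar W_i,Z]$ is a UFD, and $\Lambda\subseteq N\subseteq\bar A[Z]$. So (b) follows from \eqref{hyp} and Theorem \ref{aeh}.

Now put $M=\bar B_i/\bar V\bar B_i=N/\bar gN=k[w_0]$, where $w_0$ is the class of $w$. Since $\theta_i(\bar V)=\bar V$, the isomorphism \eqref{iso} identifies $N\otimes_\Lambda k[c]$ with $M[c]$. Thus $k[c][w]=k[c][w_0]$, so $w=\gamma w_0+\delta$ with $\gamma\in k^*$ and $\delta\in k[c]$. Setting $c=0$ shows that $\gamma=1$:
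\begin{equation}\label{shift}
w=w_0+\delta.
\end{equation}

Let $f_j\in\Lambda[w]$ be the image of $S_j$ in $N$, and let $\phi_j\in k[w_0]$ be the image of $s_j$ in $M$. By $(H_i)$ we have $f_j\in\phi_j+k[c]$, and by (a) the pair $(\phi_1,\phi_2)$ is rectifiable. Lemma \ref{tame}, with $\Lambda'=k[c]$, gives elementary operations over $\Lambda$ which carry $(f_1,f_2)$ to $(w,0)$.

Because $\Lambda^*=k^*$, these operations lift to elementary operations over $R[g]$. Applying the lifted operations to $(S_1,S_2)$, we obtain $S,T$ such that $D_i=R[g,S,T]$ and the images of $S,T$ in $N$ are $w,0$. The kernel of $\bar D_i\to N$ is then generated by $\bar T$, and also by $\bar V$. After multiplying $T$ by a unit of $R$, we may write $T=V+td$ with $d\in D_i$. Hence
\[
D_{i+1}=D_i[V/t]=D_i[T/t]=R[g,S,T/t].
\]
Write $d=\rho+Td'$ with $\rho\in R[g,S]$ and $d'\in D_i$, and put $T'=T/t-\rho$. Then
\[
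D_{i+1}=R[g,S,T'],\qquad T'=V/t+Td'\equiv V/t\pmod{tD_{i+1}}.
\]
So $\bar T'$ lies in $\bar A_{i+1}$, on which $\theta_{i+1}$ is the identity.

Finally, the maps $\bar D_i\to\bar D_{i+1}$ and $\bar B_i\to\bar B_{i+1}$ factor through $N$ and $M$, and they are compatible with $\theta_i$ and $\theta_{i+1}$. By \eqref{shift}, $\theta_{i+1}(\bar S)$ is therefore the image of $S$ in $\bar B_{i+1}$ plus $\delta$. Thus $(S,T')$ satisfies $(H_{i+1})$.
\end{proof}

The following example completes the proof of Theorem B and answers Question \ref{q2} in the negative.

\begin{ex}\label{ex:mixed}
Let $p$ be a prime, let $e\ge2$, and let $m\ge2$ be prime to $p$. Put
\[
g=Z^{p^e}+Y+(Y^m-pX)^{p^{e-1}}.
\]
Then $\mathbb Z[X,Y,Z]/(g)=\mathbb Z^{[2]}$, so $g$ is a plane over every ring. It is not a variable over any ring in which $p$ is not invertible.
\end{ex}

\begin{proof}
Introduce $U=Y^m-pX$, and use the relation $g=0$ to eliminate $Y$. This gives
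\[
\mathbb Z[X,Y,Z]/(g)=\mathbb Z[U,Z,X]/(pX-F),\qquad
F=\big(-Z^{p^e}-U^{p^{e-1}}\big)^m-U.
\]
Put
\[
f=U+Z^p,\qquad S=Z+(-1)^mf^{mp^{e-2}},\qquad T=S^p-f.
\]
Then $\mathbb Z[U,Z]=\mathbb Z[f,Z]=\mathbb Z[f,S]=\mathbb Z[S,T]$. Modulo $p$ we have
\[
F\equiv(-1)^mf^{mp^{e-1}}+Z^p-f\equiv T.
\]
Write $F=T+pd$ with $d\in\mathbb Z[S,T]$, and put $X'=X-d$. Then
\[
\mathbb Z[X,Y,Z]/(g)=\mathbb Z[S,T,X']/(pX'-T)=\mathbb Z[S,X'].
\]

Modulo any maximal ideal containing $p$, the polynomial $g$ becomes $Z^{p^e}+Y+Y^{mp^{e-1}}$. By Lemma \ref{segre}, this is not a variable.
\end{proof}

In equal characteristic, every exponent divisible by $p$ fails.

\begin{ex}\label{ex:equal}
Let $R$ be any domain of characteristic $p>0$ with a non-zero non-unit $t$. Let $n=pl$ with $l\geq1$, and let $m\ge2$ be prime to $p$. Then
\[
g=t^pZ^n+X^{p^2}+Y+Y^{mp}
\]
is a plane over $R$ which is not a variable.
\end{ex}

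\begin{proof}
With $W=tZ^l+X^p+Y^m$ we have $g=W^p+Y$. Eliminating $Y$ and putting $S=X+(-W)^m$, we get
\[
R[X,Y,Z]/(g)=R[S,Z,W]/(W-tZ^l-S^p)=R[S,Z].
\]
Modulo a maximal ideal containing $t$, the polynomial $g$ becomes $X^{p^2}+Y+Y^{mp}$. By Lemma \ref{segre}, this is not a variable.
\end{proof}

\section{Planes over seminormal and Dedekind domains}\label{sec:gen}

We first prove Theorem C. The use of roots of unity comes from Wright \cite{Wr} and \cite[Proposition 4.4]{DD}, and the last step follows \cite[Proposition 5.6]{DD}. The point is that one invertible prime factor of $n$ is enough at each residue field, and that this factor may vary with the field.

\begin{thm}\label{thm:semi}
Let $R$ be a Noetherian domain of characteristic zero which is seminormal or contains $\mathbb Q$. Suppose that $n\ge2$ is not a power of a prime that is non-invertible in $R$. If $g\in R[X,Y,Z^n]$ is a plane, then $R[X,Y,Z]=R[g,Z]^{[1]}$, and $g(X,Y,0)$ is a variable of $R[X,Y]$.
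\end{thm}

\begin{proof}
Let $z$ be the class of $Z$ in $B=R[X,Y,Z]/(g)$, and let $P$ be a prime ideal of $R$. By hypothesis, $n$ has a prime factor $\ell$ different from the characteristic of $k(P)$. Let $E=k(P)(\omega)$, where $\omega$ is a primitive $\ell$-th root of unity, and put $B_E=B\otimes_RE=E^{[2]}$.

The substitution $Z\mapsto\omega Z$ induces an automorphism $\sigma$ of $B_E$ which is the identity modulo $z$. We have $z\ne0$ in $B_E$: otherwise the image of $g$ would be an associate of $Z$, which is impossible for an element of $E[X,Y,Z^n]$. Hence $\sigma$ has order $\ell$ and $z\notin E$.

By Theorem \ref{lin}(1), $B_E=E[U,V]$ with $\sigma(V)=\lambda V$ for some $\lambda\in E$, $\lambda\ne1$. The non-unit $z$ divides $\sigma(V)-V=(\lambda-1)V$, so it is an associate of $V$. By Theorem \ref{lin}(2), $z$ is a variable of $B\otimes_Rk(P)$.

This holds for every $P$, so Theorem \ref{res}(1) gives $B=R[z]^{[1]}$. In other words, $g$ is a line in $R[Z][X,Y]$ over $R[Z]$. The ring $R[Z]$ again satisfies the hypotheses of Theorem \ref{res}(2), so $R[Z][X,Y]=R[Z][g]^{[1]}$. Setting $Z=0$ gives the last assertion.
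\end{proof}

\begin{rem}\label{rem:sharp}
The condition on $n$ is necessary. Let $n=p^e$, where $p$ is not invertible in $R$. For $e\ge2$, use Example \ref{ex:mixed}. For $e=1$, use the polynomial $g=Z^p-(Y^p+Y+pX)$ of \cite[Example 5.5]{DD}.

To see that the latter is a plane over $\mathbb Z$, put $S=Z-Y$ and $T=S^p-Y$. Then $g=T-p(X-d)$ for some $d\in\mathbb Z[S,T]$, so $g$ is even a variable. However, $g(X,Y,0)$ is reducible modulo every maximal ideal containing $p$, so $R[X,Y,Z]\ne R[g,Z]^{[1]}$. This completes the proof of Theorem C.
\end{rem}

To pass to Dedekind domains we use a variant of the patching argument in \cite[Theorem 3.2]{DD}.

\begin{lem}\label{patch}
Let $R$ be a Noetherian domain and $g$ a plane over $R$. If $g$ is a variable over $R_\m$ for every maximal ideal $\m$, then $g$ is a variable over $R$.
\end{lem}

\begin{proof}
The ring $D=R[X,Y,Z]$ is a finitely presented, locally polynomial $R[g]$-algebra. By \cite{BCW}, $D=\operatorname{Sym}_{R[g]}(Q)$ for a projective $R[g]$-module $Q$ of rank two.

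If the symmetric algebra of a projective module is a polynomial ring, then the module is free. One sees this by restricting the module of differentials to the zero section. Hence $Q_\m$ is free over $R_\m[g]$ for every $\m$. By Quillen's patching theorem \cite[Theorem 1]{Qu}, $Q$ is extended from the $R$-module $Q/gQ$. This module is free, because $\operatorname{Sym}_R(Q/gQ)=D/gD=R^{[2]}$. So $Q$ is free.
\end{proof}

\begin{thm}\label{thm:ded}
The conditions {\rm(i)} and {\rm(ii)} of Theorem~A are equivalent. Moreover, over a Dedekind domain $R$ of characteristic zero, a plane $g=bZ^n-a$ with $b\ne0$ and $n\ge2$ is a variable if and only if it is a variable modulo every maximal ideal of $R$.
\end{thm}

\begin{proof}
Examples \ref{ex:mixed} and \ref{ex:equal} show that (i) implies (ii). In characteristic $p>0$, the converse is \cite[Theorem 6.2]{DD}.

Let $R$ have characteristic zero, and let $g=bZ^n-a$ be a plane with $b\neq0$. Fix a maximal ideal $\m$, and let $p\ge0$ be the characteristic of $R/\m$. If $n$ is not a power of $p$, then $g$ is a variable over $R_\m$ by Theorem \ref{thm:semi}. If $n$ is a power of $p$, the same holds by Theorem \ref{thm:dvr}, provided that $n=p$ or that $g$ is a variable modulo $\m$. Both remaining assertions now follow from Lemma \ref{patch}.
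\end{proof}

Two cases are not settled here. The first is the exponent $n=1$ with $t\mid b$ over a DVR $(R,t)$, which includes the example of Bhatwadekar and Dutta recalled in \cite[Remark 3.3]{DD}. The second concerns seminormal bases of characteristic zero which are not Dedekind domains. For these, Theorem \ref{thm:semi} and Example \ref{ex:mixed} decide every exponent $n\geq2$ except the non-invertible primes themselves.

\begin{prob}
Let $R$ be a Noetherian seminormal domain of characteristic zero, and let $p$ be a prime which is not invertible in $R$. Is every plane $bZ^p-a$ over $R$, with $b\ne0$, a variable?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AEH} S. S. Abhyankar, P. Eakin and W. Heinzer, \emph{On the uniqueness of the coefficient ring in a polynomial ring}, J. Algebra 23 (1972), 310--342.

\bibitem{As} T. Asanuma, \emph{Polynomial fibre rings of algebras over Noetherian rings}, Invent. Math. 87 (1987), 101--127.

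\bibitem{BCW} H. Bass, E. H. Connell and D. L. Wright, \emph{Locally polynomial algebras are symmetric algebras}, Invent. Math. 38 (1977), 279--299.

\bibitem{Bh} S. M. Bhatwadekar, \emph{Generalized epimorphism theorem}, Proc. Indian Acad. Sci. Math. Sci. 98 (1988), 109--116.

\bibitem{BDres} S. M. Bhatwadekar and A. K. Dutta, \emph{On residual variables and stably polynomial algebras}, Comm. Algebra 21 (1993), 635--645.

\bibitem{BDlin} S. M. Bhatwadekar and A. K. Dutta, \emph{Linear planes over a discrete valuation ring}, J. Algebra 166 (1994), 393--405.

\bibitem{Das} P. Das, \emph{On cancellation of variables of the form $bT^n-a$ over affine normal domains}, arXiv:2002.02129.

\bibitem{DD} P. Das and A. K. Dutta, \emph{Planes of the form $b(X,Y)Z^n-a(X,Y)$ over a DVR}, J. Commut. Algebra 3 (2011), 491--509; arXiv:2002.02118.

\bibitem{Du} A. K. Dutta, \emph{On separable $\mathbb A^1$-forms}, Nagoya Math. J. 159 (2000), 45--51.

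\bibitem{Gan} R. Ganong, \emph{On plane curves with one place at infinity}, J. Reine Angew. Math. 307/308 (1979), 173--193.

\bibitem{GG} P. Ghosh and N. Gupta, \emph{On the triviality of an $\mathbb A^2$-fibration over a DVR}, Nagoya Math. J. 260 (2025), 826--832.

\bibitem{Jung} H. W. E. Jung, \emph{\"Uber ganze birationale Transformationen der Ebene}, J. Reine Angew. Math. 184 (1942), 161--174.

\bibitem{vdK} W. van der Kulk, \emph{On polynomial rings in two variables}, Nieuw Arch. Wisk. (3) 1 (1953), 33--41.

\bibitem{Kur} S. Kuroda, \emph{The automorphism theorem and additive group actions on the affine plane}, arXiv:1604.04070.

\bibitem{Nag} M. Nagata, \emph{A theorem of Gutwirth}, J. Math. Kyoto Univ. 11 (1971), 149--154.

\bibitem{OAI} OpenAI, \emph{An explicit noncoordinate polynomial with affine three-space zero fibre}, preprint, September 2026, github.com/openai/math.

\bibitem{Qu} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.

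\bibitem{Rus} P. Russell, \emph{Simple birational extensions of two dimensional affine rational domains}, Compositio Math. 33 (1976), 197--208.

\bibitem{Sat76} A. Sathaye, \emph{On linear planes}, Proc. Amer. Math. Soc. 56 (1976), 1--7.

\bibitem{Sat83} A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

\bibitem{Seg} B. Segre, \emph{Corrispondenze di M\"obius e trasformazioni cremoniane intere}, Atti Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. 91 (1956/57), 3--19.

\bibitem{Wr} D. Wright, \emph{Cancellation of variables of the form $bT^n-a$}, J. Algebra 52 (1978), 94--100.

\end{thebibliography}
\end{document}
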